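\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\D}{\mathrm{d}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\title{Local trace formulae in Toeplitz quantization\\
for arbitrary flows and long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Toeplitz quantization, the Fourier transform in time of a compressed
contact flow is a smoothing kernel, whose scaling asymptotics are known
near the fixed locus of an isolated, very clean period. We give an
expansion of this kernel that is uniform on and off the diagonal and needs
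no hypothesis on periods or fixed loci. It is a sum of Gaussians, indexed
by the orbit segments that best join the two points. If the linearized flow
grows at rate at most $\mu$, the expansion at frequency $\lambda$ holds for
times up to $(1/3-\epsilon)\,\mu^{-1}\log\lambda$, and the constant $1/3$
is optimal. On integrable or Anosov regions it holds for times up to a
power of $\lambda$.
\end{abstract}

\section{Introduction}

This paper concerns the kernels obtained by Fourier transforming, in time,
a Hamiltonian flow quantized in the Berezin-Toeplitz scheme. They play the
part that smoothed spectral projectors have for elliptic operators
\cite{dg}, \cite{bg}. Their integral over the diagonal gives a trace
formula, so their pointwise asymptotics are called a local trace formula
\cite{p1}, \cite{p2}. We prove such a formula for an arbitrary flow, and
determine for how long it remains valid.

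We use the setting of \cite{p2}. Let $M$ be a connected projective manifold
of complex dimension $\D$, carrying a positive Hermitian line bundle of
curvature $-2i\,\omega$. Let $\pi:X\to M$ be the unit circle bundle of the
dual, with connection form $\alpha$, volume form
$d\mu_X=(2\pi\,\D!)^{-1}\alpha\wedge\pi^*\omega^{\D}$ and Szeg\"o projector
$\Pi$. A real $f\in\mathcal C^\infty(M)$, also viewed as a function on $X$,
has a Hamiltonian vector field $\upsilon_f$ with respect to $2\omega$. Its
flow $\phi^M$ lifts to the contact flow $\phi^X$ of
$\upsilon_f^\sharp-f\,\partial/\partial\theta$, where $\upsilon_f^\sharp$ is
the horizontal lift. Given a smooth family $R_\tau$ of zeroth order
Toeplitz operators, with symbols $\rho_\tau$, and
$\chi\in\mathcal C_0^\infty(\mathbb R)$, set
$$
S_\lambda=:\int_{-\infty}^{+\infty}\chi(\tau)\,e^{-i\lambda\tau}\,
R_\tau\circ\left(\phi^X_{-\tau}\right)^*\circ\Pi\;d\tau .
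$$

Theorem 1.1 of Paoletti's paper \cite{p2} describes $S_\lambda(x,x)$ when
$f>0$ and $\chi$ is supported near an isolated, \textit{very clean} period
$\tau_0$. The last condition means that the fixed locus is clean and that
its image in $M$ is symplectic. The kernel is then negligible at distance
$\ge C\lambda^{-7/18}$ from $\Fix(\phi^X_{\tau_0})$. It has a Gaussian
expansion at $x_0+\mathbf n/\sqrt\lambda$, for $x_0$ fixed and $\mathbf n$
symplectically normal, with $\|\mathbf n\|\le C\lambda^{1/9}$. The
hypothesis is restrictive. For instance, when $\D=1$ it excludes every
non-constant closed orbit, unless $\phi^M$ is periodic.

We allow any real $f$, and work on $X_c=:\{f\ge c\}$ for a fixed $c>0$.
The region $f<0$ is covered by changing the signs of $f$, $\tau$ and
$\lambda$. The zeros of $f$ must be avoided: where $f$ vanishes
identically, $S_\lambda$ is in general singular on the diagonal. We also
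let $\chi$ vary with $\lambda$, under the following standing assumption:
\begin{itemize}
\item[(B)] $\chi$ is supported in $[-T,T]$, with $T\ge1$, and
$\chi(\tau)R_\tau$ and each of its $\tau$-derivatives stay in a bounded set
of zeroth order Toeplitz operators.
\end{itemize}
Constants may depend on these bounds, but not on $T$. Condition (B) is
automatic when $\chi$ and $R$ are fixed. It also holds for $R_\tau=\Pi$
and $\chi(\tau)=\chi_0(\tau-\tau_0)$ or $\chi_0(\tau/T)$.

The role of the fixed loci will be taken by orbit segments that nearly
join two given points. Write $\Phi_t=:\phi^X_{-t}$ and
$\cH_x=:\ker\alpha_x\cong T_{\pi(x)}M$, with the K\"ahler norm $|\cdot|$.
Where $f>0$, we fix small transversal discs $\gamma_x$, defined near
$0\in\cH_x$ and depending smoothly on $x$, such that
\begin{equation}\label{eqn:disc}
\gamma_x(0)=x,\qquad d_0\gamma_x=\sqrt{f(x)}\,\mathrm{id},\qquad
\gamma_x^*(\alpha/f)=\omega_{\pi(x)}(z,dz).
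\end{equation}
They exist by Lemma \ref{lem:disc}. Let $r_0>0$ be small, depending on $f$
and $c$.

\begin{defn}
A \textit{transit} from $x$ to $x'$ is a pair $\sigma=(\tau,Z)$, with
$Z=(z,z')\in\cH_x\oplus\cH_{x'}$ and $|z|,|z'|<r_0$, such that
$$
\Phi_\tau\big(\gamma_x(z)\big)=\gamma_{x'}(z').
$$
The transits form a $2\D$-dimensional manifold $\cP=\cP(x,x')$, on which
$z$ is a local coordinate. Let $A_\sigma$ be the differential at $\sigma$ of
the Poincar\'e map $z\mapsto z'$, and set $Q_\sigma=:I+A_\sigma^tA_\sigma$.
We call $\sigma$ \textit{extremal} if it is a critical point of $|Z|^2$ on
$\cP$, that is, if $z+A_\sigma^tz'=0$.
\end{defn}

If $\Phi_\tau(x)=x'$, then $(\tau,0)$ is extremal and
$A_\sigma=d_{\pi(x)}\phi^M_{-\tau}$. For long times we need to measure how
well an orbit segment is determined by its two ends.

\begin{defn}
Given a transit $(\tau,Z)$, let $n=\max(1,\lceil|\tau|\rceil)$. For
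$0\le j\le n$ set $m_j=\pi\big(\Phi_{j\tau/n}\gamma_x(z)\big)$ and
$B_j=d_{m_j}\phi^M_{-\tau/n}$. The transit is \textit{$\Lambda$-stable},
where $\Lambda\ge1$, if for all $\zeta_j\in T_{m_j}M$
\begin{equation}\label{eqn:stable}
\max_j|\zeta_j|\le\Lambda\,\big(|\zeta_0|+|\zeta_n|\big)
+\Lambda^2\sum_{j<n}|\zeta_{j+1}-B_j\zeta_j|.
\end{equation}
\end{defn}

For bounded $\tau$, every transit is $\Lambda$-stable with $\Lambda$
bounded. Finally, set
$$
C_\lambda(x)=:\frac{2\pi}{f(x)^{\D+1}}\left(\frac\lambda\pi\right)^{\D}.
$$

\begin{thm}\label{thm:main}
Let $f\in\mathcal C^\infty(M)$ be real, and assume \textup{(B)}. For all
$N,N'\ge1$ the following holds, uniformly in $x,x'\in X_c$ and in $T$.
\begin{enumerate}
\item As $\lambda\to-\infty$, $S_\lambda(x,x')=O(T|\lambda|^{-N})$.
\item As $\lambda\to+\infty$,
\begin{align}\label{eqn:integral}
S_\lambda(x,x')={}&C_\lambda(x')\left(\frac\lambda\pi\right)^{\D}
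\int_{\cP}e^{-i\lambda\tau-\lambda|Z|^2/2}
\sum_{j<N}\lambda^{-j/2}K_j(\tau,\sqrt\lambda\,Z)\,dz\\
&+O\big(T\lambda^{\D-N/2}\big).\nonumber
\end{align}
Here $K_0=\chi(\tau)\rho_\tau(x)$, and $K_j(\tau,\cdot)$ is a polynomial of
degree $\le3j$ and parity $j$. Its coefficients are smooth in
$(x,x',\tau)$, have bounded $\tau$-derivatives of all orders, and vanish
for $\tau\notin\mathrm{supp}(\chi)$.
\item Fix $\epsilon>0$ and set $\varrho=:\lambda^{(\epsilon-1)/2}$. Suppose
that the transits with $|\tau|\le T+1$ and $|Z|\le\varrho$ are
$\Lambda$-stable, and that
$$
\delta=:T\Lambda^3/\sqrt\lambda\le\lambda^{-\epsilon}.
$$
Let $\mathrm{Ext}$ be the set of extremal transits with $|\tau|\le T+1$ and
$|Z|<\varrho$. Then as $\lambda\to+\infty$
\begin{align}\label{eqn:main}
S_\lambda(x,x')={}&C_\lambda(x')\sum_{\sigma=(\tau,Z)\in\mathrm{Ext}}
\frac{2^{\D}\,e^{-i\lambda\tau}}{\sqrt{\det Q_\sigma}}\,
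\bigg[e^{-\lambda|Z|^2}\sum_{j<N}\lambda^{-j/2}P_j(\sigma,\sqrt\lambda\,Z)\\
&\qquad\qquad+O\big(\delta^Ne^{-\lambda|Z|^2/8}\big)\bigg]
+O\big(\lambda^{-N'}\big).\nonumber
\end{align}
Here $P_0=\chi(\tau)\rho_\tau(x)$, and $P_j(\sigma,\cdot)$ is a polynomial
of degree $\le3j$ and parity $j$. Its coefficients are smooth in
$(x,x',\sigma)$, are $O\big((T\Lambda^3)^j\big)$, and vanish for
$\tau\notin\mathrm{supp}(\chi)$. Moreover,
\begin{equation}\label{eqn:weights}
\sum_{\sigma\in\mathrm{Ext}}(\det Q_\sigma)^{-1/2}\,e^{-\lambda|Z|^2/8}=O(T).
\end{equation}
\end{enumerate}
\end{thm}

Statement 2 places no restriction on $T$. By (\ref{eqn:weights}), the
total error in (\ref{eqn:main}) is $O(T\lambda^{\D}\delta^N)$, however many
terms the sum has. The hypothesis of statement 3 holds in the following
ranges.

\begin{cor}\label{cor:times}
Let $\epsilon'>0$. For some $\epsilon>0$, the expansion \eqref{eqn:main}
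holds in each of the following cases.
\begin{enumerate}
\item The flow is arbitrary, $\mu>0$ is such that
$\|d\phi^M_t\|\le Ce^{\mu|t|}$, and
$$
T\le\left(\tfrac13-\epsilon'\right)\mu^{-1}\log\lambda .
$$
\item Over a compact invariant set $M'$ there is a continuous invariant
splitting $TM=E^+\oplus E^-$, with
$\|d\phi^M_{\pm t}|_{E^\pm}\|\le C(1+t)^a$ for $t\ge0$ and some $a\ge0$;
the point $\pi(x)$ stays in a compact subset of the interior of $M'$; and
$$
T\le\lambda^{1/(2+6a)-\epsilon'}.
$$
\end{enumerate}
\end{cor}

One may take $a=0$ for isometric or periodic flows. One may take $a=1$ on a
compact union of regular tori of an integrable system, and on a compact
shell of Anosov energy levels.

One might hope to reach the Ehrenfest time $(2\mu)^{-1}\log\lambda$ for
every flow. This is impossible, even on the diagonal and on a closed orbit.

\begin{thm}\label{thm:sharp}
There is $\epsilon_1>0$ with the following property. For every
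$\epsilon'>0$ there are a flat abelian surface $M$, a function $f>0$, and
$\mu>0$ with $\|d\phi^M_t\|\le e^{\mu|t|}$, together with
$\lambda_k\to+\infty$, points $x_k\in X$ and periods
$$
0<\tau_k\le\left(\tfrac13+\epsilon'\right)\mu^{-1}\log\lambda_k
$$
of $x_k$, such that the following holds. Let $R_\tau=\Pi$ and
$\chi=\chi_0(\cdot-\tau_k)$, where $\chi_0\in\mathcal C_0^\infty(-r_0,r_0)$
and $0\le\chi_0\le\chi_0(0)=1$. Then for $k\gg0$:
\begin{enumerate}
\item $\sigma_k=(\tau_k,0)$ is the only extremal transit from $x_k$ to
itself with $\tau\in\mathrm{supp}(\chi)$ and
$|Z|\le\lambda_k^{\epsilon_1-1/2}$;
\item $|S_{\lambda_k}(x_k,x_k)|\le\frac12\,C_{\lambda_k}(x_k)\,
2^{\D}/\sqrt{\det Q_{\sigma_k}}$.
\end{enumerate}
\end{thm}

Let us now return to a single period. We write $x_0+\mathbf v$ for
Heisenberg local coordinates \cite{sz}. For a symplectic matrix $A$, set
$Q_A=:I+A^tA$ and
\begin{equation}\label{eqn:Psi}
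\Psi_2^A(\mathbf n)=:-\langle\mathbf u,(A-I)\mathbf n\rangle
+i\,\omega\big(\mathbf n,(I+A^t)\mathbf u\big),\quad
\mathbf u=:(I+AA^t)^{-1}(A-I)\mathbf n .
\end{equation}
We shall see that this is the quadratic form of \cite{p2}.

\begin{cor}\label{cor:period}
Suppose that $f>0$, that $\chi$ and $R$ are fixed, and that
$\lambda\to+\infty$.
\begin{enumerate}
\item Let $\Delta(x)=:\min_{\tau\in\mathrm{supp}(\chi)}
\dist_X\big(x,\phi^X_\tau(x)\big)$. For some $c_1>0$,
$$
|S_\lambda(x,x)|\le C\lambda^{\D}e^{-c_1\lambda\Delta(x)^2}
+O(\lambda^{-\infty}).
$$
\end{enumerate}
Now let $\tau_0$ be any period, and let
$\mathrm{supp}(\chi)\subset(\tau_0-r_0,\tau_0+r_0)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item On a neighborhood $\mathcal U$ of $\Fix(\phi^X_{\tau_0})$ there is a
smooth family of extremal transits
$\sigma(x)=\big(\tau(x),Z(x)\big)\in\cP(x,x)$, equal to $(\tau_0,0)$ on the
fixed locus. Uniformly on $\mathcal U$, the kernel $S_\lambda(x,x)$ is given
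by the single term $\sigma(x)$ of \eqref{eqn:main}, up to
$O(\lambda^{\D-N/2})$.
\item Suppose that $\chi(\tau_0)\rho_{\tau_0}$ has no zeros on the fixed
locus, and let $x=x_\lambda\in\mathcal U$. Then
$S_\lambda(x,x)=O(\lambda^{-\infty})$ if and only if
$\lambda|Z(x)|^2/\log\lambda\to+\infty$. If $\tau_0$ is clean, then
$|Z(x)|\asymp\dist_X\big(x,\Fix(\phi^X_{\tau_0})\big)$.
\item Uniformly in $x_0\in\Fix(\phi^X_{\tau_0})$ and in all
$\mathbf n\in T_{\pi(x_0)}M$ with $|\mathbf n|\le C\lambda^{1/6}$, setting
$x=x_0+\mathbf n/\sqrt\lambda$ and $A=d_{\pi(x_0)}\phi^M_{-\tau_0}$,
\begin{align*}
S_\lambda(x,x)={}&C_\lambda(x_0)\,
\frac{2^{\D}e^{-i\lambda\tau_0}}{\sqrt{\det Q_A}}\,
e^{\Psi_2^A(\mathbf n)/f(x_0)}
\bigg[\sum_{j<N}\lambda^{-j/2}G_j(x_0,\mathbf n)\\
&\qquad+O\Big(\lambda^{-N/2}(1+|\mathbf n|)^{3N}\Big)\bigg]
+O\big(\lambda^{-N'}\big).
\end{align*}
Here $G_0=\chi(\tau_0)\rho_{\tau_0}(x_0)$, and $G_j$ is a polynomial in
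$\mathbf n$ of degree $\le3j$ and parity $j$.
\end{enumerate}
\end{cor}

Thus the expansion of \cite{p2} holds at every period and in every
direction, and its range $\lambda^{1/9}$ becomes $\lambda^{1/6}$. In the
clean case, $\lambda^{-7/18}$ is replaced by the exact threshold
$\sqrt{\log\lambda/\lambda}$. An example in \S\ref{sctn:cor} shows that the
exponent $1/6$ is optimal. It also shows that without cleanliness the kernel
may live much farther from the fixed locus.

The results above continue \cite{p1} and \cite{p2}. For bounded times,
near-graph asymptotics of the isotypic components of a quantized flow were
obtained in \cite{p3}, \cite{p4}. Related expansions for smoothed projectors
are in \cite{zz} and, on Grauert tubes, in \cite{p5}. The closest
bounded-time result is that of Charles and Le Floch \cite{clf}. They
describe the smoothed projector of a semiclassical Toeplitz operator,
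uniformly, as a state attached to an immersed Lagrangian. As in their work,
cleanliness becomes irrelevant here because we treat $x$ and $x'$
independently.

For unitary propagators, the Gaussian approximation of Combescure and
Robert \cite{cr} follows the orbit of the initial point, and holds up to
time $(6\mu)^{-1}\log(1/\hbar)$. Longer times have been reached under
hyperbolicity assumptions, notably by Faure \cite{fa} and Taboada
\cite{ta}. Here the constant is doubled, for every flow, by expanding
around an orbit adapted to both points. Lemma \ref{lem:flat} is a variant
of the contraction argument behind the shadowing lemma. Squeezing followed
by a nonlinear step, which drives Theorem \ref{thm:sharp}, is used with
time-dependent Hamiltonians in a counterexample of Hern\'andez, Ranard and
Riedel \cite{hrr}.

Finally, we point out two limitations. The unitarizing family $R_\tau$ of
\cite{z} need not satisfy (B) as $T\to\infty$, so for it we claim the
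results only at bounded times. We also do not claim that the exponents in
case 2 of Corollary \ref{cor:times} are optimal.

\section{Preliminaries and Notation}

Let $V$ be the generator of $\Phi_t$. The flow preserves $\alpha$, $f$ and
$d\mu_X$, and $\alpha(V)=f$. We give $X$ the metric for which $\pi$ is a
Riemannian submersion and $\partial/\partial\theta$ is a unit vector
orthogonal to $\cH$. On each $\cH_x$ we write $\omega$ for the constant
form $\omega_{\pi(x)}$.

\begin{lem}\label{lem:disc}
Discs satisfying \eqref{eqn:disc} exist.
\end{lem}

\begin{proof}
Let $e_x(z)=\exp_x\big(\sqrt{f(x)}\,z\big)$ for $z\in\cH_x$, and set
$\beta=e_x^*(\alpha/f)$, $\beta_0=\omega(z,dz)$. Geodesics that start
horizontally stay horizontal, so $\beta$ annihilates the radial vector
field. Since $d\beta=2\omega$ at the origin, it follows that
$\beta=\beta_0+O(|z|^2)$. Put $\beta_t=\beta_0+t(\beta-\beta_0)$, and let
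$\varphi$ be the time-one map of the vector field $Y_t$ defined by
$\iota_{Y_t}d\beta_t=\beta_0-\beta$. By Moser's argument,
$\varphi(z)=z+O(|z|^2)$ and $\varphi^*\beta=\beta_0+dk$, with
$k=O(|z|^3)$. Take $\gamma_x(z)=\Phi_{-k(z)}\big(e_x(\varphi(z))\big)$.
\end{proof}

The \textit{box} at $x$ is the chart $(s,z)\mapsto\Phi_s\gamma_x(z)$, for
$|s|,|z|<2r_0$. We take $r_0<1/2$ so small that the boxes at points of
$X_{c/2}$ are embedded, and those at points of $X_c$ lie in $X_{c/2}$. In a
box,
\begin{equation}\label{eqn:box}
V=\partial_s,\qquad \alpha/f=ds+\omega(z,dz),\qquad
d\mu_X=\mathcal V(z)\,ds\,dz,
\end{equation}
with $\mathcal V(0)=f(x)^{\D+1}/2\pi$. Distinct transits with the same $z$
have times at least $2r_0$ apart. Hence for any function $F\ge0$
\begin{equation}\label{eqn:count}
\int_{\cP\cap\{|\tau|\le T+2\}}F(z)\,dz\le CT\int_{\cH_x}F(z)\,dz .
\end{equation}

Give $\cH_x\oplus\cH_{x'}$ the symplectic form
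$\Omega=(-\omega)\oplus\omega$ and the compatible complex structure
$\mathbb J=(-J)\oplus J$, so that $\Omega=\langle\mathbb J\,\cdot,\cdot\rangle$.
Pulling back $\alpha/f$ by the two sides of
$\Phi_\tau\gamma_x(z)=\gamma_{x'}(z')$, we get
\begin{equation}\label{eqn:legendre}
d\tau=\Omega(Z,dZ)\qquad\text{on }\cP .
\end{equation}
In particular, the graph $L$ of $A_\sigma$ is Lagrangian, and
$L^\perp=\mathbb JL$. The transit $\sigma$ is extremal exactly when
$Z\in L^\perp$. If $Y\in L^\perp$ then $\mathbb JY\in L$, so
\begin{equation}\label{eqn:gauss}
\int_Le^{-i\Omega(Y,\xi)-|\xi|^2/2}\,d\xi=(2\pi)^{\D}e^{-|Y|^2/2}.
\end{equation}
Inserting a monomial of degree $l$ in $\xi$ multiplies the right hand side
by a polynomial in $Y$ of degree $\le l$ and parity $l$.

The analytic input is the description of $\Pi$ in \cite{bs}, in the form
used in \cite{sz} and in \S3 of \cite{p2}. The kernels of $\Pi$ and
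$\chi(\tau)R_\tau$ are smooth off the diagonal. Near it, up to smooth terms,
they are
\begin{equation}\label{eqn:fio}
\int_0^{+\infty}e^{it\psi(x,y)}\,b(t,x,y)\,dt\qquad\text{and}\qquad
\int_0^{+\infty}e^{it\psi(x,y)}\,a_\tau(t,x,y)\,dt .
\end{equation}
Here $\Im\psi\ge0$, and $b$, $a_\tau$ are classical symbols of order $\D$,
which we may take to vanish for $t\le1$. On the diagonal their leading terms
are $(t/\pi)^{\D}$ and $\chi(\tau)\rho_\tau(x)\,(t/\pi)^{\D}$. The meaning of
(B) is that $a_\tau$, the smooth remainder, and their $\tau$-derivatives are
bounded as classical symbols and as smooth functions, respectively. If
$y=x+(\theta,\mathbf v)$ in Heisenberg coordinates, then $\psi(x,y)$ and
$\psi(y,x)$ are, respectively,
$$
\mp\theta+\tfrac i2\,|\mathbf v|^2
+O\big(\theta^2+|\theta||\mathbf v|+|\mathbf v|^3\big).
$$

In these coordinates
$\alpha=d\theta+\omega(\mathbf v,d\mathbf v)+O(|\mathbf v|^2)$, and the rays
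of $\gamma_x$ are horizontal. Therefore $\Phi_s\gamma_x(z)$ has coordinates
\begin{equation}\label{eqn:heis}
\theta=f(x)\,s+O\big(s^2+|s||z|+|z|^3\big),\qquad
\mathbf v=\sqrt{f(x)}\,z+O\big(|s|+|z|^2\big).
\end{equation}
Set $\psi_-(s,z)=\psi\big(x,\Phi_s\gamma_x(z)\big)$ and
$\psi_+(s,z)=\psi\big(\Phi_s\gamma_x(z),x\big)$. Then
\begin{equation}\label{eqn:phase}
\psi_\pm=f(x)\left(\pm s+\tfrac i2|z|^2\right)
+O\big(s^2+|s||z|+|z|^3\big).
\end{equation}
After decreasing $r_0$, there is $c_1>0$ such that throughout the box
\begin{equation}\label{eqn:lower}
\pm\Re\,\partial_s\psi_\pm\ge c_1,\qquad
|\psi_\pm|\ge c_1\big(|s|+|z|^2\big).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

Let $\langle\cdot,\cdot\rangle_X$ be the bilinear pairing given by $d\mu_X$.
Fix $x,x'\in X_c$, and set $\mathsf a_\tau=\chi(\tau)R_\tau(x,\cdot)$ and
$\mathsf b=\Pi(\cdot,x')$. Then
$$
S_\lambda(x,x')=\int e^{-i\lambda\tau}
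\langle\mathsf a_\tau,\Phi_\tau^*\mathsf b\rangle_X\,d\tau .
$$
To justify the manipulations below, one first cuts off the symbols in
(\ref{eqn:fio}) at a large frequency. The estimates are uniform in the
cut-off, and give uniform convergence when it is removed.

Write $\mathsf a_\tau=\mathsf a^0_\tau+\mathsf a^\infty_\tau$ and
$\mathsf b=\mathsf b^0+\mathsf b^\infty$. The first summands are the
integrals (\ref{eqn:fio}) times cut-offs equal to $1$ near the centers of
the boxes at $x$ and $x'$, and supported where $|s|,|z|<r_0$. The second
summands are bounded in $\mathcal C^\infty(X)$.

\begin{lem}\label{lem:smooth}
The terms involving $\mathsf a^\infty_\tau$ or $\mathsf b^\infty$ contribute
$O(T|\lambda|^{-\infty})$.
\end{lem}

\begin{proof}
For a symbol $e$, let $e_1=e/(it\,\partial_s\psi_\pm)$, which has order one
less. Then
$$
e^{it\psi_\pm}e=\partial_s\big(e^{it\psi_\pm}e_1\big)
-e^{it\psi_\pm}\partial_se_1 .
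$$
After $\D+2$ iterations the symbols are integrable in $t$. Hence
$\mathsf b=\sum_{j\le\D+2}V^j\mathsf b_j$, with $\mathsf b_j$ bounded in
$L^\infty$. Likewise $\mathsf a^0_\tau=\sum_jV^j\mathsf a_{\tau,j}$, with
$\mathsf a_{\tau,j}$ and its $\tau$-derivatives bounded in $L^\infty$. Since
$V$ is skew-adjoint and commutes with the flow,
\begin{align*}
\partial_\tau^k\langle\mathsf a^\infty_\tau,\Phi_\tau^*\mathsf b\rangle_X
&=\sum_j\big\langle(\partial_\tau-V)^k(-V)^j\mathsf a^\infty_\tau,
\Phi_\tau^*\mathsf b_j\big\rangle_X,\\
\langle\mathsf a^0_\tau,\Phi_\tau^*\mathsf b^\infty\rangle_X
&=\sum_j\big\langle\mathsf a_{\tau,j},
\Phi_\tau^*(-V)^j\mathsf b^\infty\big\rangle_X .
\end{align*}
So both pairings have all their $\tau$-derivatives bounded, independently
of $T$. They are supported in $[-T,T]$, and it remains to integrate by
parts in $\tau$.
\end{proof}

In the remaining term we integrate over pairs $(y,\tau')$, with
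$y=\Phi_s\gamma_x(z)$ and $\Phi_{\tau'}y=\Phi_{s'}\gamma_{x'}(z')$. Such
pairs correspond bijectively to triples $(\sigma,s,s')$, where
$\sigma=(\tau,Z)\in\cP$ and $\tau'=\tau-s+s'$. By (\ref{eqn:box}),
$d\mu_X(y)\,d\tau'=\mathcal V(z)\,dz\,ds\,ds'$. Thus
\begin{equation}\label{eqn:W}
S_\lambda(x,x')=\int_{\cP}e^{-i\lambda\tau}\,W(\tau,Z)\,dz
+O(T|\lambda|^{-\infty}),
\end{equation}
where
$$
W=\int e^{i[t\psi_-(s,z)+\lambda s]+i[u\psi_+(s',z')-\lambda s']}\,
\mathcal A\;dt\,du\,ds\,ds' .
$$
Here $\psi_-$ refers to $x$ and $\psi_+$ to $x'$. The amplitude $\mathcal A$
is the product of $a_{\tau-s+s'}$, $b$, $\mathcal V$ and the two cut-offs.
It vanishes for $|\tau|>T+1$. The long-time dynamics enters (\ref{eqn:W})
only through the domain $\cP$.

If $\lambda<0$, then by (\ref{eqn:lower}) the derivatives of the phase in
$s$ and $s'$ have modulus at least a constant times $t+|\lambda|$ and
$u+|\lambda|$, respectively. Integration by parts gives
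$W=O(|\lambda|^{-\infty})$. Statement 1 follows from (\ref{eqn:count}).

From now on $\lambda>0$ and $h=:\lambda^{-1/2}$.

\begin{lem}\label{lem:W}
There are polynomials $K_j$ as in statement 2 such that
$$
W(\tau,hY)=C_\lambda(x')\left(\frac\lambda\pi\right)^{\D}
\bigg[e^{-|Y|^2/2}\sum_{j<N}h^jK_j(\tau,Y)
+O\Big(h^N(1+|Y|)^{-2\D-1}\Big)\bigg].
$$
\end{lem}

\begin{proof}
Take $\kappa\in\mathcal C_0^\infty(0,+\infty)$ equal to $1$ on $[1/D,D]$,
with $D$ large. Where $\kappa(t/\lambda)\neq1$, the $s$-derivative of the
phase has modulus at least a constant times $t+\lambda$. The same holds for
$u$ and $s'$. Integrating by parts in $s$, in $s'$, or in both, we may
insert the factor $\kappa(t/\lambda)\kappa(u/\lambda)$ at the cost of
$O(\lambda^{-\infty})$. This error is admissible, since $|Y|=O(1/h)$.

Now replace $(t,u,s,s')$ by $(\lambda t,\lambda u,s/\lambda,s'/\lambda)$,
and write $Y=(w,w')$. We obtain
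\begin{equation}\label{eqn:rescaled}
\lambda^{2\D}\iint e^{i(s-s')}
\left[\iint e^{it\Psi_-(s,w)+iu\Psi_+(s',w')}\,\mathcal B\;dt\,du\right]
ds\,ds',
\end{equation}
where $\Psi_\pm(s,w)=h^{-2}\psi_\pm(h^2s,hw)$. The amplitude $\mathcal B$ is
supported in a fixed compact set in $t,u>0$. It has an expansion in powers
of $h^2$, whose coefficients are smooth functions of
$(t,u,h^2s,h^2s',hY)$, and whose remainders may be differentiated in $t,u$.

By (\ref{eqn:phase}), $\Psi_\pm$ is smooth up to $h=0$, where it equals
$f\cdot(\pm s+i|w|^2/2)$. Its $h$-derivatives grow polynomially in $(s,w)$.
On the support of $\mathcal B$ we have $\Im\Psi_\pm\ge0$ and
$|\Psi_\pm|\ge c_1(|s|+|w|^2)$, uniformly in $h$. Integrate by parts in $t$
and $u$. For each coefficient of $\mathcal B$, we see that the bracket in
(\ref{eqn:rescaled}) and all its $h$-derivatives decrease rapidly in
$(s,s',Y)$, uniformly in $h$. The remainders of $\mathcal B$ give terms with
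the same decrease. We may therefore apply Taylor's formula at $h=0$ under
the integral sign.

Give $s,s'$ weight $2$ and $Y$ weight $1$. The coefficient of $h^j$ is the
exponential at $h=0$, times a polynomial in $(s,s',Y)$ of weight $\le3j$ and
of parity $j$ in $Y$. By Fourier inversion, for
$g\in\mathcal C_0^\infty(0,+\infty)$,
$$
\iint e^{is(1-tf)}\,s^l\,g(t)\,e^{-tf|w|^2/2}\,dt\,ds
=\frac{2\pi}f\left(\frac{\partial_t}{if}\right)^l
\left(g(t)\,e^{-tf|w|^2/2}\right)\bigg|_{t=1/f},
$$
and similarly in $(u,s')$. Each factor $s$ or $s'$ thus becomes an even
polynomial of degree $\le2$ in $Y$. This gives the stated form of $K_j$. Its
coefficients are linear in the jet of $a_\tau$ at $\tau$, so they have the
stated bounds and support. The leading constant is
$$
\frac{f(x)^{\D+1}}{2\pi}\cdot\frac{2\pi}{\pi^{\D}f(x)^{\D+1}}\cdot
\frac{2\pi}{\pi^{\D}f(x')^{\D+1}}\cdot\chi(\tau)\rho_\tau(x),
$$
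as required.
\end{proof}

Statement 2 follows from (\ref{eqn:W}), Lemma \ref{lem:W} and
(\ref{eqn:count}).

To evaluate (\ref{eqn:integral}) we need to know on what scale $\cP$ is
flat, and on what scale the density $dz$ is constant along it. The second
point does not follow from the first, since the projection $Z\mapsto z$ may
be very nearly degenerate. Set $\cD=:T\Lambda^3$.

\begin{lem}\label{lem:flat}
There is $c_0>0$ with the following property. Let
$\sigma=(\tau_\sigma,Z_\sigma)$ be a $\Lambda$-stable transit with
$|\tau_\sigma|\le T+1$ and $|Z_\sigma|\le r_0/2$, and let $L$ be the graph
of $A_\sigma$. Then a neighborhood of $\sigma$ in $\cP$ is parametrized by
the ball $\{\xi\in L:|\xi|\le c_0/\cD\}$, in such a way that
\begin{equation}\label{eqn:flat}
Z=Z_\sigma+\xi+\cD^{-1}\nu(\cD\xi),\qquad
dz=(\det Q_\sigma)^{-1/2}\,\jmath(\cD\xi)\,d\xi .
\end{equation}
Here $\nu$ takes values in $L^\perp$, $\nu(0)=0$, $d_0\nu=0$,
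$\jmath(0)=1$ and $\jmath\ge1/2$. All derivatives of $\nu$ and $\jmath$ are
bounded independently of $\sigma$, $T$ and $\Lambda$.
\end{lem}

\begin{proof}
Let $n\le3T$ be as in (\ref{eqn:stable}), and set
$y_j=\Phi_{j\tau_\sigma/n}\gamma_x(z_\sigma)$. For $0<j<n$ use the disc
$\gamma_{y_j}$ through $y_j$. At the two ends use
$\gamma_x(z_\sigma+\cdot)$ and $\gamma_{x'}(z'_\sigma+\cdot)$. Let $g_j$ be
the Poincar\'e map from the $j$-th disc to the next. These maps fix $0$ and
preserve $\omega$. They are bounded in $\mathcal C^\infty$ on a ball of
fixed radius, because they involve bounded times.

Write $g_j=\widehat B_j+\mathcal N_j$, with $\widehat B_j=d_0g_j$. Then
$\widehat B_j=E_{j+1}^{-1}B_jE_j$, where $E_j$ is the differential of the
$j$-th disc followed by the projection onto $\cH_{y_j}$ along $V$. The maps
$E_j^{\pm1}$ are bounded. So (\ref{eqn:stable}) holds for the
$\widehat B_j$, up to a constant factor.

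For a sequence $\zeta=(\zeta_0,\dots,\zeta_n)$, set
$e_j=\zeta_{j+1}-\widehat B_j\zeta_j$. Decompose
$(\zeta_0,\zeta_n)=\xi+\xi^\perp$ according to $L\oplus L^\perp$. We use the
norms $\|\zeta\|=\max|\zeta_j|$ and $\|e\|=\sum|e_j|$. Any unit vector of
$L$ is of the form $(u_0,u_n)$, with $u_{j+1}=\widehat B_ju_j$, and then
$\|u\|\le C\Lambda$ by (\ref{eqn:stable}). Since the $\widehat B_j$ are
symplectic,
$$
\Omega\big(\xi^\perp,(u_0,u_n)\big)
=\omega(\zeta_n,u_n)-\omega(\zeta_0,u_0)=\sum_j\omega(e_j,u_{j+1}).
$$
As $L^\perp=\mathbb JL$, this shows that $\xi^\perp=\mathcal Ke$ for a linear
map $\mathcal K$ with $\|\mathcal K\|\le C\Lambda$. Using
(\ref{eqn:stable}) again,
$$
\|\zeta\|\le C\Lambda\,|\xi|+C\Lambda^2\,\|e\| .
$$
The linear map $\zeta\mapsto(\xi,e)$ is therefore injective, hence
bijective by dimension. Its inverse is $\zeta=\mathcal E\xi+\mathcal Ge$,
with $\|\mathcal E\|\le C\Lambda$ and $\|\mathcal G\|\le C\Lambda^2$.

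A sequence is an orbit of the $g_j$ exactly when $e=\mathcal N(\zeta)$,
where $\mathcal N(\zeta)_j=\mathcal N_j(\zeta_j)$. The map $\mathcal N$
vanishes to second order at $0$, and $\|d^k\mathcal N\|\le C_kT$. Substitute
$\xi=\widehat\xi/\cD$ and $\zeta=\Lambda\widehat\zeta/\cD$. The orbit
equation and the normal component become
$$
\widehat\zeta=\Lambda^{-1}\mathcal E\widehat\xi
+\frac{\cD}{\Lambda}\,\mathcal G\mathcal N
\Big(\frac\Lambda\cD\,\widehat\zeta\Big),\qquad
\cD\,\xi^\perp=\cD\,\mathcal K\mathcal N
\Big(\frac\Lambda\cD\,\widehat\zeta\Big).
$$
For $k\ge2$, the $k$-th derivative in $\widehat\zeta$ of either nonlinear
term has norm at most
$$
C_k\,\cD\,T\Lambda\,(\Lambda/\cD)^k=C_k\,(\Lambda/\cD)^{k-2}\le C_k .
$$
By the contraction principle there is a solution
$\widehat\zeta(\widehat\xi)$ for $|\widehat\xi|\le c_0$, vanishing at $0$,
with $c_0$ and the bounds on all derivatives uniform. Set
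$\nu(\widehat\xi)=\cD\,\xi^\perp$. This gives the first formula in
(\ref{eqn:flat}). The parametrization is an injective immersion between
manifolds of the same dimension, so it covers a neighborhood of $\sigma$.

For the density, consider the map
$\mathcal F(\zeta)=\big(\xi,(\zeta_{j+1}-g_j(\zeta_j))_j\big)$. The change of
variables $\zeta\mapsto\big(\zeta_0,(\zeta_{j+1}-g_j(\zeta_j))_j\big)$ is
triangular, with Jacobian $1$. Hence, at an orbit, $|\det d\mathcal F|$ is
the Jacobian of $\xi$ with respect to $z$ on $\cP$. At $\zeta=0$ this is
$\sqrt{\det Q_\sigma}$. Moreover
$(d_0\mathcal F)^{-1}d_\zeta\mathcal F=I-\mathsf M$, where
$\mathsf M=\mathcal G\,d_\zeta\mathcal N$. Thus
$\jmath=\det(I-\mathsf M)^{-1}$.

View $\mathsf M$ as a matrix of $(n+1)^2$ blocks of size $2\D$, and set
$\|\mathsf M\|_*=(n+1)\max\|\mathsf M_{ij}\|$. This norm is
submultiplicative, and $|\mathrm{tr}\,\mathsf M|\le2\D\,\|\mathsf M\|_*$. The
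blocks of $\mathcal G$ are $O(\Lambda^2)$. The diagonal blocks
$d_{\zeta_j}\mathcal N_j$ vanish at $\widehat\xi=0$, and all their
derivatives in $\widehat\xi$ are $O(\Lambda/\cD)$. Since
$(n+1)\Lambda^3/\cD\le4$, all derivatives of $\mathsf M$ in $\widehat\xi$ are
bounded in $\|\cdot\|_*$. After decreasing $c_0$, the series
$\log\jmath=\sum_{k\ge1}\mathrm{tr}(\mathsf M^k)/k$ gives the claims about
$\jmath$.
\end{proof}

We can now prove statement 3. Set $r=:\varrho/h=\lambda^{\epsilon/2}$, and
note that $\cD\varrho=\delta r\le\lambda^{-\epsilon/2}$. Apply
(\ref{eqn:integral}) with $N$ replaced by an integer $N''\ge N$ so large that
the remainder is $O(\lambda^{-N'})$; this is possible because
$T\le\sqrt\lambda$. By (\ref{eqn:count}), we may multiply the integrand by a
cut-off supported in $|Z|<\varrho$ and equal to $1$ for $|Z|\le\varrho/2$,
at the cost of $O(\lambda^{-\infty})$.

Let $\sigma$ be any transit with $|Z_\sigma|<\varrho$ and
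$|\tau_\sigma|\le T+1$. Use Lemma \ref{lem:flat} on the ball
$|\xi|\le4\varrho$. There the Hessian of $|Z|^2$ is $2I+O(\cD\varrho)$, so
$|Z|^2$ is strictly convex. On the boundary,
$|Z|\ge|\xi|-|Z_\sigma|>3\varrho$. It follows that the connected component
of $\sigma$ in $\cP\cap\{|Z|<2\varrho\}$ is the image of a convex subset of
the ball. It contains exactly one extremal transit, where $|Z|$ is least.
By (\ref{eqn:legendre}), $\tau$ varies by $O(\varrho^2)$ on the component.
The integral is thus a sum over disjoint components, one for each element
of $\mathrm{Ext}$.

Fix $\sigma\in\mathrm{Ext}$ and use the parametrization centered at
$\sigma$. Write $Z=hY$ and $Z_\sigma=hY_\sigma$, and replace $\xi$ by
$h\xi$. Then $|\xi|\le4r$, $|Y_\sigma|<r$ and $Y_\sigma\in L^\perp$. Both $L$
and $L^\perp$ are Lagrangian, so (\ref{eqn:flat}) and (\ref{eqn:legendre})
give
\begin{align*}
Y&=Y_\sigma+\xi+(h\cD)^{-1}\nu(h\cD\xi),\\
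\tau&=\tau_\sigma+h^2\vartheta,\qquad
\vartheta=\Omega(Y_\sigma,\xi)+(h\cD)^{-2}k(h\cD\xi).
\end{align*}
Here $k(0)=0$ and $dk=\Omega(\xi,d\nu)+\Omega(\nu,d\xi)$. So $k$ vanishes to
third order and has bounded derivatives. Apart from the cut-off, the
component contributes
\begin{equation}\label{eqn:sheet}
C_\lambda(x')\,\frac{e^{-i\lambda\tau_\sigma}}
{\pi^{\D}\sqrt{\det Q_\sigma}}\int F(h)\,d\xi,\qquad
F(h)=e^{-i\vartheta-|Y|^2/2}\,\jmath(h\cD\xi)\sum_{j<N''}h^jK_j(\tau,Y).
\end{equation}

Keep $\cD$, $Y_\sigma$ and $\xi$ fixed, and regard $F$ as a function of a
parameter $h'\in[0,h]$. We have
$$
|Y|^2=\big(|Y_\sigma|^2+|\xi|^2\big)\big(1+O(\delta r)\big).
$$
Each $h'$-derivative costs at most a factor $\cD$ and a polynomial in
$(Y_\sigma,\xi)$. Hence
$$
|F^{(l)}(h')|\le C_l\,\cD^l\,e^{-(|Y_\sigma|^2+|\xi|^2)/4}.
$$
Taylor's formula at $h'=0$ then gives
$$
F(h)=e^{-i\Omega(Y_\sigma,\xi)-(|Y_\sigma|^2+|\xi|^2)/2}
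\sum_{l<N}h^l\,\widetilde P_l(Y_\sigma,\xi)
+O\Big(\delta^Ne^{-(|Y_\sigma|^2+|\xi|^2)/4}\Big),
$$
with $\widetilde P_0=\chi(\tau_\sigma)\rho_{\tau_\sigma}(x)$. In the
exponent, the coefficient of $h^l$ is homogeneous of degree $l+2$ in
$(Y_\sigma,\xi)$. In $Y$, $\tau$ and $\jmath$ it is homogeneous of degree
$l+1$, $l$ and $l$, respectively. So $\widetilde P_l$ has degree $\le3l$ and
parity $l$, with coefficients $O(\cD^l)$. These coefficients are polynomials
in the jets at $\sigma$ of $\cP$, of its density, and of the $K_j$. They are
therefore smooth, and vanish if $\tau_\sigma\notin\mathrm{supp}(\chi)$.

The cut-off differs from $1$ only where $|Y_\sigma|^2+|\xi|^2\ge r^2/8$.
Removing it, and extending the integration of the Taylor terms to all of
$L$, costs $O\big(e^{-r^2/200}e^{-|Y_\sigma|^2/8}\big)$. This is absorbed in
the remainder, since $\delta\ge\lambda^{-1/2}$. Now (\ref{eqn:gauss}) turns
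(\ref{eqn:sheet}) into the $\sigma$-th term of (\ref{eqn:main}).

Finally, consider the patches $|\xi|\le1$, in the rescaled variable, around
the elements of $\mathrm{Ext}$. They lie in distinct components, so they are
disjoint. Each has measure at least
$C^{-1}h^{2\D}(\det Q_\sigma)^{-1/2}$, and on it
$e^{-\lambda|z|^2/16}\ge C^{-1}e^{-|Y_\sigma|^2/8}$. Applying
(\ref{eqn:count}) to $e^{-\lambda|z|^2/16}$ gives (\ref{eqn:weights}). This
completes the proof of Theorem \ref{thm:main}.

\section{Proof of Corollaries \ref{cor:times} and \ref{cor:period}}
\label{sctn:cor}

\begin{proof}[Proof of Corollary \ref{cor:times}]
Set $e_j=\zeta_{j+1}-B_j\zeta_j$. In case 1, solve this recursion for
$\zeta_j$ starting from the nearer end. Only differentials of the flow over
times $\le|\tau|/2$ occur. So (\ref{eqn:stable}) holds with
$\Lambda=Ce^{\mu T/2}$, and
$\delta=O\big(\lambda^{-3\epsilon'/2}\log\lambda\big)$.

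In case 2, the relevant orbits lie in $M'$ for $\lambda\gg0$, and the
projections onto $E^\pm$ are bounded. Solve for the $E^+$-component of
$\zeta_j$ from one end, and for the $E^-$-component from the other. This
gives (\ref{eqn:stable}) with $\Lambda=CT^a$, whence
$\delta=O\big(\lambda^{-\epsilon'}\big)$. In both cases we may take
$\epsilon=\epsilon'/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:period}]
Here $T$ and $\Lambda$ are bounded. A transit from $x$ to itself with
$\tau\in\mathrm{supp}(\chi)$ satisfies $\Delta(x)\le C|Z|$. So statement 1
follows from (\ref{eqn:integral}) and (\ref{eqn:count}).

At a fixed point $x_0$, the transit $(\tau_0,0)$ is a non-degenerate minimum
of $|Z|^2$. By the implicit function theorem it extends to a smooth family
$\sigma(x)$. No other period of $x_0$ lies within $r_0$ of $\tau_0$. By
compactness, for $\mathcal U$ small, $\sigma(x)$ is the only extremal transit
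with $|\tau-\tau_0|\le r_0$ and $|Z|$ below a fixed small constant. If
$|Z(x)|\ge\varrho$, its term is $O(\lambda^{-\infty})$. Hence
(\ref{eqn:main}) and (\ref{eqn:weights}) give statement 2.

If $\lambda|Z(x)|^2/\log\lambda\to+\infty$, every term of the expansion is
$O(\lambda^{-\infty})$. Otherwise $\lambda|Z(x)|^2\le C\log\lambda$ along a
sequence. The terms with $j\ge1$ are then smaller than the leading one by a
factor $o(1)$. Taking $N$ large and $\mathcal U$ small, we get
$|S_\lambda(x,x)|\ge C_1\lambda^{\D-C}$ along that sequence, with $C_1>0$.
This proves the first part of statement 3.

We next expand $\sigma(x)$ at $x=x_0+\sqrt{f(x_0)}\,\mathbf n$, working in
the box at $x_0$. Identify $\cH_x$ with $\cH_{x_0}$ by a smooth unitary
frame, and let $O_k$ denote terms of order $k$ in $(\mathbf n,z,z')$. By
(\ref{eqn:heis}), $x$ has box coordinates $(O_3,\mathbf n+O_2)$. By
(\ref{eqn:disc}) and (\ref{eqn:box}), $\gamma_x(z)$ then has box coordinates
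$$
\big(-\omega(\mathbf n,z)+O_3,\ \mathbf n+z+O_2\big).
$$
The map $\Phi_{\tau_0}$ commutes with $\partial_s$ and preserves
$\alpha/f$. It therefore sends $(s,w)$ to
$\big(s+O(|w|^3),Aw+O(|w|^2)\big)$. So the transits near $(\tau_0,0)$ are
given by
\begin{equation}\label{eqn:model}
z'=Az+(A-I)\mathbf n+O_2,\qquad
\tau-\tau_0=\omega(\mathbf n,z-z')+O_3 .
\end{equation}
The extremal one has $z'=\mathbf u+O(|\mathbf n|^2)$ and
$z=-A^t\mathbf u+O(|\mathbf n|^2)$, with $\mathbf u$ as in (\ref{eqn:Psi}).
Consequently
\begin{equation}\label{eqn:taylor}
-i\,\tau(x)-|Z(x)|^2=-i\,\tau_0+\Psi_2^A(\mathbf n)+O(|\mathbf n|^3).
\end{equation}

If $\tau_0$ is clean, $\Re\Psi_2^A$ is negative definite on the Riemannian
normal space of the fixed locus. This gives the second part of statement 3.
For statement 4, replace $\mathbf n$ by $\mathbf n/\sqrt{\lambda f(x_0)}$,
and use statement 2 with sufficiently many terms. After multiplication by
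$\lambda$, the error in (\ref{eqn:taylor}) is
$O(|\mathbf n|^3/\sqrt\lambda)=O(1)$. Taylor expansion in $\lambda^{-1/2}$
then gives the stated remainder. Degrees and parities are counted as in the
proof of Theorem \ref{thm:main}.
\end{proof}

Let $\psi_2(\mathbf v,\mathbf w)=-i\,\omega(\mathbf v,\mathbf w)
-|\mathbf v-\mathbf w|^2/2$. In the affine model obtained by dropping the
errors in (\ref{eqn:model}), and with $\mathbf v=\mathbf n+z$, we have
$$
-i(\tau-\tau_0)-|Z|^2/2=\psi_2(\mathbf n,\mathbf v)+\psi_2(A\mathbf v,\mathbf n).
$$
By (\ref{eqn:gauss}), the integral in $\mathbf v$ of the exponential of this
function is $(2\pi)^{\D}(\det Q_A)^{-1/2}e^{\Psi_2^A(\mathbf n)}$. The
quadratic form of \cite{p2} is obtained from the same integral, so the two
agree.

For the example promised in the Introduction, take a flat elliptic curve
with coordinates $(q,p)$. Let $f=f(q)>0$ equal $1-2q^3$ near $q=0$, and let
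$\tau_0=2\pi$. Locally the fixed locus is $\{q=0\}$, and there $A=I$ and
$\Psi_2^A=0$. The map $\Phi_t$ moves $x$ horizontally along a segment of
length $3q^2t$, and rotates it by the angle $tf(q)$. So there is a transit
with $z=0$, $|z'|\asymp q^2$ and $\tau=2\pi/f(q)+O(q^6)$. By
(\ref{eqn:legendre}),
$$
\tau(x)=2\pi+4\pi q^3+O(q^4),\qquad |Z(x)|\asymp q^2 .
$$
When $\chi(\tau_0)\rho_{\tau_0}\neq0$, the kernel therefore has full size
$\lambda$ for $|q|\le\lambda^{-1/4}$, far beyond $\lambda^{-7/18}$. The
factor $e^{-4\pi i\lambda q^3}$ shows that the leading term in statement 4
ceases to be accurate when $|\mathbf n|\asymp\lambda^{1/6}$.

\section{Proof of Theorem \ref{thm:sharp}}

We shall construct a slow closed orbit. Along it a transverse direction is
stretched for half of the period, and compressed for the other half.

Let $l=\sqrt\pi$ and $M=\mathbb C^2/(l\mathbb Z+il\mathbb Z)^2$, with
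coordinates $z_j=q_j+ip_j$ and $\omega=\sum dq_j\wedge dp_j$. The class of
$\omega/\pi$ is integral. Given a small $\eta_0>0$, choose a smooth $g$ with
$|g|\le1$ and $g(q+l/2)=-g(q)$. We require that on $[0,l/2]$ it be
non-negative, with mean value at least $1-\eta_0$. Choose periodic functions
$H_1(p_1)$ and $H_2(z_2)$, equal to $p_1^2/2$ and $q_2^3/3$ near the origin.
Let $\kappa:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and
to $0$ on $[-1,+\infty)$. For small $\eta>0$, set $f=1-2H$, where
$$
H=\eta\,H_1(p_1)+\eta\,H_2(z_2)
+g(q_1)\,q_2p_2\,\kappa\big(\eta\log|z_2|\big).
$$
The last term is supported in $|z_2|\le e^{-1/\eta}$. The $j$-th derivatives
of $\kappa(\eta\log|z_2|)$ are $O(\eta|z_2|^{-j})$ for $j=1,2$. Hence
$H=O(\eta)$, and the Hessian of $H$ has norm at most $1+O(\eta)$. So $f>0$,
and $\|d\phi^M_t\|\le e^{\mu|t|}$ with $\mu=1+O(\eta)$.

Near $\{p_1=0,\ z_2=0\}$, the equations of $\phi^M_{-t}$ are
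\begin{equation}\label{eqn:ode}
\dot q_1=\eta p_1,\quad\dot p_1=-g'(q_1)\,q_2p_2,\quad
\dot q_2=g(q_1)\,q_2,\quad\dot p_2=-g(q_1)\,p_2-\eta q_2^2 .
\end{equation}
For small $a>0$, the point $m=(0,a,0,0)$ has period $\tau=l/(\eta a)$. On
the fiber over $m$, the map $\Phi_\tau$ is the rotation by $\tau f(m)$ plus a
bounded holonomy angle. The total angle is continuous in $a$, and tends to
$+\infty$ as $a\to0$. There is therefore a sequence $a_k\to0$ for which the
lifted orbit closes up. Let $x_k$ lie over the corresponding $m_k$, and let
$\tau_k$ be the period. We now drop the index $k$.

Set $\Gamma(t)=\int_0^tg(\eta as)\,ds$. Then $\Gamma\ge0$ on $[0,\tau]$,
$\Gamma(\tau)=0$, and $\max\Gamma\ge(1-\eta_0)\tau/2$. Fix $b>0$ so large
that
\begin{equation}\label{eqn:b}
\frac1{\sqrt\pi}\int_{\mathbb R}e^{-q^2-b^2q^4/4}\,dq<\frac12 .
\end{equation}
In this section we define $h$ and $\lambda$ by
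$$
h\,\eta\int_0^\tau e^{3\Gamma(t)}\,dt=b,\qquad\lambda=f(x)/h^2 .
$$
Since $|\dot\Gamma|\le1$, we have $he^{3\max\Gamma}=O(1)$. Thus
$\lambda\to+\infty$ and
$$
\tau\le\frac{\log\lambda}{3(1-\eta_0)}+O(1).
$$
Choosing first $\eta_0$ and then $\eta$ small, we get the required bound on
$\tau$.

Substitute in (\ref{eqn:ode})
$$
q_1=\eta at+h\hat q_1,\quad p_1=a+h\hat p_1,\quad
q_2=he^{\Gamma}\hat q_2,\quad p_2=he^{-\Gamma}\hat p_2 .
$$
With $\widetilde g=g(\eta at+h\hat q_1)-g(\eta at)$, we obtain
$$
\dot{\hat q}_1=\eta\hat p_1,\quad
\dot{\hat p}_1=-h\,g'(q_1)\,\hat q_2\hat p_2,\quad
\dot{\hat q}_2=\widetilde g\,\hat q_2,\quad
\dot{\hat p}_2=-\widetilde g\,\hat p_2-h\eta e^{3\Gamma}\hat q_2^2 .
$$
Write $w=(\hat q_1,\hat p_1,\hat q_2,\hat p_2)$. Without the terms in $g'$
and $\widetilde g$, the flow would be
$$
\Theta_t(w)=\big(\hat q_1+\eta t\hat p_1,\ \hat p_1,\ \hat q_2,\
\hat p_2-b(t)\,\hat q_2^2\big),\qquad0\le b(t)\le b(\tau)=b .
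$$

Let $r=\lambda^{\epsilon_1}$. In the exponents of $r$, the letter $C$ will
denote absolute constants; powers of $\log\lambda$ are absorbed in $r^C$. We
take $\epsilon_1$ so small that every $hr^C$ below is $O(\lambda^{-1/4})$.
The maps $\Theta_t^{\pm1}$ are quadratic, with coefficients
$O(\log\lambda)$. Pulled back by $\Theta_t$, the omitted terms form a vector
field that is $O(hr^C)$ in $\mathcal C^3$ on $|w|\le3r$. So on $|w|\le2r$ the
true time-$\tau$ map is $\Theta_\tau+O(hr^C)$ in $\mathcal C^3$. The orbits
stay in the region where (\ref{eqn:ode}) holds, because
$he^\Gamma=O(h^{2/3})$.

In flat coordinates $\mathbf v$ centered at $m$, we have
$\alpha=d\theta+\omega(\mathbf v,d\mathbf v)$. Hence
$\Phi_\tau(\theta,\mathbf v)=(\theta+\vartheta(\mathbf v),\mathbf v')$, with
$$
\vartheta(0)=0,\qquad
d\vartheta=\omega(\mathbf v,d\mathbf v)-\omega(\mathbf v',d\mathbf v').
$$
So $\vartheta(hw)=O(h^2r^C)$ in $\mathcal C^2$. By (\ref{eqn:heis}), passing
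to the disc $\gamma_x$ changes the rescaled map only by $O(hr^C)$ in
$\mathcal C^2$. In the variable $w=\sqrt\lambda\,z$, for $|w|\le r$, the
Poincar\'e map is thus $\Theta_\tau+O(hr^C)$ in $\mathcal C^2$. It fixes $0$,
and its return time is $\tau+o(1)$. Transit times are $2r_0$-separated, so
this accounts for all transits with $|w|\le r$ and time in
$\mathrm{supp}(\chi)$.

On these transits $\lambda|Z|^2=F(w)+E(w)$, where $E=O(hr^C)$ in
$\mathcal C^2$, $d_0E=0$, and
$$
F=|w|^2+|\Theta_\tau w|^2
=\langle Q_1w_1,w_1\rangle+2\hat q_2^2+2u^2+\tfrac12b^2\hat q_2^4 .
$$
Here $w_1=(\hat q_1,\hat p_1)$, $u=\hat p_2-b\hat q_2^2/2$, and $Q_1\ge I$ is
a matrix with $\det Q_1=4+\eta^2\tau^2$. In the coordinates
$(w_1,\hat q_2,u)$, the gradient of $F$ has norm at least twice the distance
to the origin. It follows that $|\nabla F|\ge r^{-C}|w|$ for $|w|\le r$,
whereas $|\nabla E|=O(hr^C|w|)$. For $\epsilon_1$ small, $w=0$ is the only
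critical point. This proves statement 1.

Now take absolute values in (\ref{eqn:integral}), with $N=1$. The region
$|w|\ge r$ is negligible. Since $\det Q_1=O(\log^2\lambda)$, so is the
remainder. We obtain
\begin{align*}
|S_\lambda(x,x)|
&\le\frac{C_\lambda(x)}{\pi^2}\,\big(1+o(1)\big)\int e^{-F/2}\,dw\\
&=C_\lambda(x)\,\frac{2+o(1)}{\sqrt{\det Q_1}}\cdot
\frac1{\sqrt\pi}\int_{\mathbb R}e^{-q^2-b^2q^4/4}\,dq .
\end{align*}
On the other hand, $A_\sigma=d_0\Theta_\tau+O(hr^C)$ for
$\sigma=(\tau,0)$. Therefore
$$
\frac{2^{\D}}{\sqrt{\det Q_\sigma}}=\frac{2+o(1)}{\sqrt{\det Q_1}} .
$$
Statement 2 follows from (\ref{eqn:b}), and Theorem \ref{thm:sharp} is
proved.

\end{document}
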